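\documentclass[reqno]{amsart}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\def\pc{\mathcal{P}}
\def\qc{\mathcal{Q}}
\def\kc{\mathcal{K}}
\def\oc{\mathcal{O}}
\def\ad{\mathrm{ad}}
\def\pac{\mathcal{P}^{\mathrm{ad}}}
\def\Aut{\mathrm{Aut}}
\def\Lie{\mathrm{Lie}}
\def\ep{\epsilon}
\def\ka{\kappa}
\def\ga{\gamma}
\def\de{\delta}
\def\De{\Delta}
\def\om{\omega}
\def\Om{\Omega}
\def\la{\longrightarrow}
\def\Ra{\Rightarrow}

\begin{document}

\title{Based gerbes and the higher Bianchi identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The curvature of a connection on a principal bundle compares two
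parallel transports along the sides of an infinitesimal triangle. As
A.~Kock showed \cite{kock}, the Bianchi identity then reduces to a
cancellation among the edges of a tetrahedron. L.~Breen and W.~Messing
\cite{dgg} carried this approach over to arbitrary gerbes, extending the
abelian theory of J.-L.~Brylinski \cite{bry}. In their setting parallel
transport is an equivalence $\ep$, each triangle carries a fake
curvature $\ka$ and a curving 2-arrow $K$, and each tetrahedron carries a
2-arrow $\Om$, the 3-curvature. Their main result, theorem 4.4 of
\cite{dgg}, states that $\Om$ satisfies a higher Bianchi identity. They
prove it by building a four-dimensional cube of 2-arrows, one of whose
eight cubic faces is the identity in question, and showing that the other
seven commute.

\bigskip

We give a proof in which no such diagram is built or checked. Choose
locally an object in each fiber of the gerbe, and for each equivalence a
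path from the image of one chosen object to the other. Call a 2-arrow
\emph{based} if it respects these paths. Two based 2-arrows with the same
source and target are equal. Since the path for $\ka$ is at our disposal,
we can choose it so that $K$ is based. Everything constructed from $K$ is
then based. This includes both sides of the higher Bianchi identity, which
are therefore equal. The argument makes no assumption on the gerbe or on
the base scheme, and it does not depend on the shape of the identity. It
therefore proves all the assertions of the theorem at once.

\bigskip

The ingredients are not new. It is a standard fact that gerbes with a
chosen object behave like sheaves of groups (see \cite{gir} for the
general theory). The description of a 2-arrow by a group element, in lemma
\ref{lem:based}~{\it i}) below, is that of \cite{dgg} \S 2.3, and the
freedom to shift the curving by an arbitrary 2-form appears in the
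coboundary relations of \cite{dgg} \S 6.2. What we have not found in the
literature is the use of these facts to prove the global theorem.

The closest later work is Breen's \cite{breen}. It derives more directly
the local equations of \cite{dgg} theorem 6.4, for $G$-gerbes and with 2
and 3 invertible, and refers to the hypercube for the global identity.
R.~Attal \cite{attal} treats gerbes on a simplicial complex by means of five
pasting schemes. He also notes that for a Lie group the local identity
follows from a short computation with differential forms. For the smooth
theory see also \cite{bs} and, recently, \cite{bor}. Computations with
forms need a Lie algebra and yield the linearized identity, whereas the
theorem considered here is an equality of 2-arrows for an arbitrary gerbe.

\bigskip

The text is arranged as follows. Section \ref{sec:based} contains the one
lemma which is needed. Section \ref{sec:bianchi} recalls the definitions
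of \cite{dgg} and proves the main theorem. These two sections use nothing
beyond the definition of a gerbe. Section \ref{sec:coc} is a complement:
the same lemma, with arbitrary paths, yields the cocyclic form of the
theorem (\cite{dgg} theorem 6.4) without bitorsors or Morita theory. The
appendix collects the facts about group-valued forms used there.

\section{Based gerbes}
\label{sec:based}

\subsection{}
\label{sub:ad}
We work on the big \'etale site of a scheme $T$. A gerbe is a stack in
groupoids which locally has objects, any two of which are locally
isomorphic. Our 1-arrows are equivalences of gerbes, and all 2-arrows are
invertible. Juxtaposition denotes composition of 1-arrows and whiskering,
and $\circ$ denotes vertical composition. Whiskering by an equivalence is
bijective on 2-arrows, so a 2-arrow $\alpha$ may be defined by prescribing
$\alpha u$.

Each equivalence $u:\qc\la\pc$ is given with a quasi-inverse $u^{-1}$ and a
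2-arrow $\Theta_u:u^{-1}u\Ra 1$. For an identity these are trivial, and for
a composite we take $(uv)^{-1}=v^{-1}u^{-1}$ and
$\Theta_{uv}=\Theta_v\circ v^{-1}\Theta_u v$. The gauge stack $\pac$ is the
monoidal stack of self-equivalences of $\pc$. Conjugation
\[
u^{\ad}(w):=uwu^{-1},\qquad u^{\ad}(\theta):=u\theta u^{-1}
\]
is an equivalence $\qc^{\ad}\la\pac$, and $(uv)^{\ad}=u^{\ad}v^{\ad}$.
It comes with 2-arrows
\begin{equation}
\label{eq:M}
\begin{aligned}
M_u(w):=uw\Theta_u &\;:\; u^{\ad}(w)\,u\Ra uw,\\
uw\Theta_u w'u^{-1} &\;:\; u^{\ad}(w)\,u^{\ad}(w')\Ra u^{\ad}(ww'),\\
\widetilde\Theta_u &\;:\; u^{\ad}(1)\Ra 1,
\qquad\text{where }\ \widetilde\Theta_u\,u=u\,\Theta_u .
\end{aligned}
\end{equation}
The last two are the monoidal constraints of $u^{\ad}$. A 2-arrow
$t:u\Ra v$ determines $t^{\ad}(w):u^{\ad}(w)\Ra v^{\ad}(w)$ by the equation
\begin{equation}
\label{eq:tad}
M_v(w)\circ v^{\ad}(w)\,t\circ t^{\ad}(w)\,u\;=\;tw\circ M_u(w).
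\end{equation}
These are the constructions of \cite{dgg} \S 2.2.

\subsection{}
We now add base objects.

\begin{definition}
A \emph{based gerbe} is a gerbe $\pc$ with an object $x\in\pc_T$. A
\emph{based equivalence} $(\qc,y)\la(\pc,x)$ is an equivalence $u$ with an
arrow $\ell_u:u(y)\la x$, called its \emph{path}. The \emph{defect} of a
2-arrow $\alpha:u\Ra v$ between based equivalences is
\[
|\alpha|:=\ell_v\,\alpha_y\,\ell_u^{-1}\ \in\ \Aut(x),
\]
and $\alpha$ is \emph{based} if $|\alpha|=1$.
\end{definition}

The identity has the identity path, and a composite has the path
$\ell_{uv}:=\ell_u\,u(\ell_v)$. This composition is associative. A based
equivalence induces an isomorphism of sheaves of groups
$u_*:\Aut(y)\la\Aut(x)$, $g\mapsto\ell_u\,u(g)\,\ell_u^{-1}$, and
$(uv)_*=u_*v_*$.

\begin{lemma}
\label{lem:based}
{\it i}) For $\alpha:u\Ra v$, $\beta:v\Ra w$ and based equivalences $f$, $h$,
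\begin{equation}
\label{eq:rules}
|\beta\circ\alpha|=|\beta|\,|\alpha|,\qquad
|f\alpha h|=f_*|\alpha|,\qquad v_*=i_{|\alpha|}\,u_*,
\end{equation}
where $i_g$ is conjugation by $g$. In particular, based 2-arrows are stable
under composition, inversion, and adding or removing a whisker.

{\it ii}) There is at most one based 2-arrow between two based equivalences.

{\it iii}) Let $\alpha:au\Ra v$ be a 2-arrow, where $u$ and $v$ are based.
There is a unique path for $a$ which makes $\alpha$ based.
\end{lemma}

\begin{proof}
{\it i}) The first formula, and $|f\alpha|=f_*|\alpha|$, follow from the
definitions. Naturality of $\alpha$ with respect to $\ell_h$ gives
$|\alpha h|=|\alpha|$, and naturality with respect to $\Aut(y)$ gives the
third formula.

{\it ii}) A based 2-arrow has the value $\ell_v^{-1}\ell_u$ at $y$. Every
object is locally isomorphic to $y$, so by naturality this value determines
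the 2-arrow.

{\it iii}) The condition $|\alpha|=1$ reads
$\ell_a=\ell_v\,\alpha_y\,a(\ell_u)^{-1}$.
\end{proof}

When $u$ is based, we always give $u^{-1}$ the path which makes $\Theta_u$
based. By {\it i}) and the uniqueness in {\it iii}), this convention is
compatible with composition. Now \eqref{eq:M} and \eqref{eq:tad} involve
only the operations listed in {\it i}), so that
\begin{equation}
\label{eq:stable}
\parbox{.8\textwidth}{\it if $u,v,w,w',\theta,t$ are based, then so are
$u^{\ad}(\theta)$, $t^{\ad}(w)$ and the three 2-arrows \eqref{eq:M}.}
\end{equation}

\section{Curving pairs and the higher Bianchi identity}
\label{sec:bianchi}

\subsection{}
Let $\pc$ be a gerbe on an $S$-scheme $X$, and let $\De^n=\De^n_{X/S}$ be
the scheme of infinitesimal $n$-simplices of \cite{cdf}. In this section we
use only that the $\De^n$ form a simplicial scheme with $\De^0=X$. The
degenerate subscheme $s\De^n$ is the union of the images of the degeneracy
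maps. Subscripts denote pullback by the map which selects the listed
vertices. Thus $\pc_a=p_a^*\pc$, and a repeated subscript denotes pullback
by a degeneracy.

An object of the stack $\Lie(\pac,\Om^n_{X/S})$ of $\pac$-valued $n$-forms
is a self-equivalence of $\pc_0$ above $\De^n$, with a trivialization above
$s\De^n$. Its arrows are the 2-arrows which respect the trivializations. As
in \cite{dgg}, trivializations are described by their pullbacks along the
degeneracy maps.

\begin{definition}[\cite{dgg}, definitions 4.1 and 4.2]
{\it i}) A \emph{connection} on $\pc$ is an equivalence
$\ep:\pc_1\la\pc_0$ above $\De^1$, with a 2-arrow $\eta:1\Ra\ep_{00}$.

{\it ii}) A \emph{curving} consists of a self-equivalence $\ka$ of $\pc_0$
above $\De^2$, a trivialization $\tau:\ka\Ra 1$ above $s\De^2$, and a
2-arrow $K:\ka\,\ep_{02}\Ra\ep_{01}\,\ep_{12}$ such that
\begin{equation}
\label{eq:norm}
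K_{001}=\eta\,\ep_{01}\circ\tau\,\ep_{01},\qquad
K_{011}=\ep_{01}\,\eta\circ\tau\,\ep_{01}.
\end{equation}
We call $(\ep,K)$ a \emph{curving pair}. The object $(\ka,\tau)$ of
$\Lie(\pac,\Om^2_{X/S})$ is its \emph{fake curvature}.
\end{definition}

Equations \eqref{eq:norm} spell out the requirement of \cite{dgg} that the
2-arrow $\ka\Ra\ep_{01}\ep_{12}\ep_{02}^{-1}$ corresponding to $K$ be an
arrow of $\Lie(\pac,\Om^2_{X/S})$. Set
\[
\mu:=\ep^{\ad},\qquad
\kc:=K^{\ad}:\ \ka^{\ad}\mu_{02}\Ra\mu_{01}\mu_{12},\qquad
M:=M_{\ep_{01}}(\ka_{123}).
\]
The \emph{3-curvature} is the 2-arrow
$\Om:\mu_{01}(\ka_{123})\,\ka_{013}\Ra\ka_{012}\,\ka_{023}$ above $\De^3$
defined by
\begin{equation}
\label{eq:Om}
K_{012}\,\ep_{23}\circ\ka_{012}\,K_{023}\circ\Om\,\ep_{03}
=\ep_{01}\,K_{123}\circ M\,\ep_{13}\circ\mu_{01}(\ka_{123})\,K_{013}.
\end{equation}
Finally, for an object $w$ of $\pac_2$ we set
\begin{equation}
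\label{eq:brace}
\{\kc,w\}:=\kc(w)\,\ka\circ M_\ka(\mu_{02}(w))^{-1}\ :\
\ka\,\mu_{02}(w)\Ra\mu_{01}\mu_{12}(w)\,\ka .
\end{equation}

\subsection{}
The following is theorem 4.4 of \cite{dgg}. The two commutative cubes of
that statement are written out in {\it iii}) and {\it iv}), with one 2-arrow
for each face.

\begin{theorem}[Breen--Messing]
\label{th:main}
Let $(\ep,K)$ be a curving pair on a gerbe $\pc$. The quadruple
$(\mu,\kc,\ka,\Om)$ has the following properties.

{\it i}) The equivalence $\mu$ is monoidal, and $\eta^{\ad}$ and $\kc$ are
monoidal natural transformations. Thus $(\mu,\eta^{\ad})$ is a connection on
$\pac$ which preserves the group structure.

{\it ii}) The arrow $\kc$ is trivialized above $s\De^2$, in the sense that
$(\mu,\eta^{\ad},\tau^{\ad},\kc)$ satisfies \eqref{eq:norm}. Each of
$\Om_{0012}$, $\Om_{0112}$, $\Om_{0122}$ becomes the identity of $\ka_{012}$
when the degenerate factors of its source and target are removed by means of
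$\tau$, $\eta^{\ad}$ and $\widetilde\Theta_\ep$. Thus $\Om$ defines an arrow
of $\Lie(\pac,\Om^3_{X/S})$.

{\it iii}) Above $\De^3$,
\[
\kc_{012}\,\mu_{23}\circ\ka_{012}^{\ad}\,\kc_{023}\circ\Om^{\ad}\mu_{03}
=\mu_{01}\,\kc_{123}\circ M^{\ad}\mu_{13}\circ
\mu_{01}(\ka_{123})^{\ad}\,\kc_{013}.
\]

{\it iv}) {\rm (Higher Bianchi identity.)} The following diagram commutes
above $\De^4$. Whiskers, and the monoidal constraints of $\mu_{01}$, are
omitted from the labels.
\begin{equation}
\label{eq:bianchi}
\vcenter{\xymatrix@C=36pt@R=24pt{
\mu_{01}\mu_{12}(\ka_{234})\,\mu_{01}(\ka_{124})\,\ka_{014}
 \ar[r]^-{\Om_{0124}}\ar[d]_{\mu_{01}(\Om_{1234})}
&\mu_{01}\mu_{12}(\ka_{234})\,\ka_{012}\,\ka_{024}
 \ar[d]^{\{\kc_{012},\,\ka_{234}\}^{-1}}\\
\mu_{01}(\ka_{123})\,\mu_{01}(\ka_{134})\,\ka_{014}\ar[d]_{\Om_{0134}}
&\ka_{012}\,\mu_{02}(\ka_{234})\,\ka_{024}\ar[d]^{\Om_{0234}}\\
\mu_{01}(\ka_{123})\,\ka_{013}\,\ka_{034}\ar[r]_-{\Om_{0123}}
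&\ka_{012}\,\ka_{023}\,\ka_{034}}}
\end{equation}
\end{theorem}

\begin{proof}
We begin with {\it iv}). Equality of 2-arrows is a local question. We may
therefore assume that each $\pc_a$ has a base object, and that each
$\ep_{ab}$ with $a<b$ has a path. Choose these arbitrarily. By lemma
\ref{lem:based}~{\it iii}), give $\ep_{aa}$ the path which makes $\eta$ based,
and then give $\ka_{abc}$, for $a\le b\le c$, the path which makes $K_{abc}$
based. Each of these symbols receives its path exactly once, so the choices
cannot conflict.

By \eqref{eq:stable} and lemma \ref{lem:based}~{\it i}), equation
\eqref{eq:Om} shows that every $\Om_{abcd}$ is based. For the same reasons
$\mu_{01}(\Om_{1234})$, the constraints of $\mu_{01}$ and
$\{\kc_{012},\ka_{234}\}$ are based. The two composites in
\eqref{eq:bianchi} are thus based 2-arrows between the same based
equivalences. They are equal by lemma \ref{lem:based}~{\it ii}).

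The other assertions are also equalities of 2-arrows, once they are
evaluated on finitely many objects $w$ of the gauge stacks, above some scheme
over $\De^n$. Localize again, choose base objects and paths as before, and
give each $w$ an arbitrary path. To test naturality with respect to
$\theta:w\Ra w'$, give $w'$ instead the path which makes $\theta$ based. The
pullbacks of $\tau$ along the degeneracies are based by \eqref{eq:norm}.
Both sides of each equality are now based by \eqref{eq:stable}, and so they
coincide.

For the last sentence of {\it ii}), rewrite $\Om$ by whiskering as a 2-arrow
$\widehat\Om:1\Ra Z$, with
$Z=\ka_{012}\ka_{023}(\mu_{01}(\ka_{123})\ka_{013})^{-1}$. Its restriction to
$s\De^3$ trivializes $Z$, and we have just shown that along each degeneracy
this is the trivialization supplied by $\tau$ and $\eta$. Hence
$\widehat\Om$ is an arrow of $\Lie(\pac,\Om^3_{X/S})$.
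\end{proof}

\begin{remark}
{\it i}) A based 2-arrow need not be an identity. Consider an abelian
$\mathbb{G}_m$-gerbe with a curving for which $\ka=1$. The path chosen for
$\ka$ is then a local 2-form $B$, and to say that $\Om$ is based is to say
that $\Om=dB$. The proof is thus a non-abelian version of the remark that a
locally exact form is closed.

{\it ii}) A second four-dimensional diagram is used in \cite{dgg} \S 4.2 to
compare the 3-curvatures of two curving pairs $(\ep,K)$ and $(\ep',K')$,
related by a 2-arrow $t:\ep'\Ra h\ep$. It can be avoided in the same way.
Choose paths for both pairs as above, and give $h_{ab}$ the path which makes
$t_{ab}$ based. Every face of the comparison diagram is built from $K$, $K'$
and $t$ by the operations of section \ref{sec:based}, so it is based, and the
diagram commutes.
\end{remark}

\section{The cocycle equations}
\label{sec:coc}

\subsection{}
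We now take the hypotheses of \cite{dgg} theorem 6.4. We are given an open
cover $(U_i)$ of $X$, objects $x_i\in\pc_{U_i}$ for which $G_i:=\Aut(x_i)$ is
a group scheme, arrows $\phi_{ij}:x_j\la x_i$ above $U_{ij}$, and paths
\[
\ga_i:\ep(p_1^*x_i)\la p_0^*x_i,\qquad \de_i:\ka(p_0^*x_i)\la p_0^*x_i
\]
for $\ep$ and $\ka$, normalized by $|\eta|=1$ and $|\tau|=1$. The $G_i$ are
assumed flat in \cite{dgg}, but this will not be used. The 2-arrow $K$ is no
longer assumed to be based. Relative to $(x_i,\ga_i,\de_i)$, set
\begin{equation}
m_i:=\ep_*,\qquad \nu_i:=\ka_*,\qquad B_i:=|K|,\qquad \om_i:=|\Om|.
\end{equation}
This agrees with \cite{dgg} \S 5.3, where the bitorsor attached to an
equivalence is its sheaf of paths, and 2-arrows act on paths by composition.
By the normalization, \eqref{eq:rules} and \eqref{eq:norm}, $m_i$ is a
connection on $G_i$, while $\nu_i$ and $B_i$ are 2-forms. Differentials and
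brackets are defined in the appendix. We will constantly use lemma
\ref{lem:comm}: pullbacks of forms which share two vertices commute, and act
trivially on one another.

\bigskip

Drop the index $i$ for the moment, and put ${}^{m}\nu:=m\nu m^{-1}$. The third
rule in \eqref{eq:rules}, applied to $K$ and to $\Om$, gives
$m_{01}m_{12}=i_B\,\nu\,m_{02}$ and
$\nu_{012}\,\nu_{023}=i_\om\,{}^{m_{01}}\nu_{123}\,\nu_{013}$. In additive
notation, with $\ka_m:=m_{01}m_{12}m_{02}^{-1}$, these read
\begin{equation}
\label{eq:nu}
\ka_{m_i}=i_{B_i}+\nu_i,\qquad i_{\om_i}=-\de^2_{m_i}\nu_i .
\end{equation}
Taking defects in \eqref{eq:Om} gives
$B_{012}\,\nu_{012}(B_{023})\,\om=
m_{01}(B_{123})\;{}^{m_{01}}\nu_{123}(B_{013})$. Both actions of $\nu$ are
trivial, so $\om_i$ is the 3-form
\begin{equation}
\label{eq:om}
\om_i=\de^2_{m_i}B_i .
\end{equation}
Taking defects in \eqref{eq:brace} and \eqref{eq:tad} gives
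\[
|\{\kc_{012},\ka_{234}\}|=|\kc_{012}(\ka_{234})|
={}^{m_{01}m_{12}}\nu_{234}(B_{012})^{-1}\,B_{012}=[B,\nu].
\]
In the last step $m_{01}m_{12}=\ka_m m_{02}$ has been replaced by $m_{02}$.
This is allowed because $\ka_m$ fixes every section which is trivial where
the vertices $0$ and $1$ coincide. The actions of $\nu$ which come from the
whiskers in \eqref{eq:bianchi} are also trivial, so that diagram yields
\[
\om_{0123}\,\om_{0134}\,m_{01}(\om_{1234})
=\om_{0234}\,[B,\nu]^{-1}\,\om_{0124}.
\]
By lemma \ref{lem:anti}, this is
\begin{equation}
\label{eq:locb}
\de^3_{m_i}\om_i=[\nu_i,B_i].
\end{equation}

\subsection{}
It remains to compare the open sets. Let $\lambda_{ij}:G_j\la G_i$ be
conjugation by $\phi_{ij}$, and define $g_{ijk}$ by
$\phi_{ij}\phi_{jk}=g_{ijk}\phi_{ik}$. Conjugating by this equation, and
expanding $\phi_{ij}\phi_{jk}\phi_{kl}$ in two ways, we obtain
\begin{equation}
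\label{eq:g}
\lambda_{ij}\lambda_{jk}=i_{g_{ijk}}\lambda_{ik},\qquad
\lambda_{ij}(g_{jkl})\,g_{ijl}=g_{ijk}\,g_{ikl}.
\end{equation}
Transport along $\phi_{ij}$ gives a second pair of paths for the base object
$x_i$:
\[
\ga':=p_0^*\phi_{ij}\;\ga_j\;\ep(p_1^*\phi_{ij})^{-1},\qquad
\de':=p_0^*\phi_{ij}\;\de_j\;\ka(p_0^*\phi_{ij})^{-1}.
\]
The data attached to them are
\[
m'={}^{\lambda_{ij}*}m_j:=p_0^*\lambda_{ij}\,m_j\,p_1^*\lambda_{ij}^{-1},
\quad \nu'={}^{\lambda_{ij}}\nu_j,\quad B'=\lambda_{ij}(B_j),\quad
\om'=\lambda_{ij}(\om_j).
\]
Write $\ga_i=\ga_{ij}\ga'$ and $\de_i=\de_{ij}\de'$. Since both pairs of
paths are normalized, $\ga_{ij}$ is a 1-form and $\de_{ij}$ a 2-form. By
conjugation,
\begin{equation}
\label{eq:mij}
m_i=i_{\ga_{ij}}+{}^{\lambda_{ij}*}m_j,\qquad
\nu_i=i_{\de_{ij}}+{}^{\lambda_{ij}}\nu_j .
\end{equation}
Above $U_{ijk}$, the definitions give
\[
\ga_i=\ga_{ij}\,\lambda_{ij}(\ga_{jk})\,p_0^*g_{ijk}\;\ga_{ik}^{-1}\,
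\ga_i\;\ep(p_1^*g_{ijk})^{-1},
\]
and the same formula holds with $(\de,\ka,p_0)$ in place of $(\ga,\ep,p_1)$.
Setting $d^1_\lambda(\ga_{ij}):=
\ga_{ij}\,\lambda_{ij}(\ga_{jk})\,i_{g_{ijk}}(\ga_{ik})^{-1}$, and likewise
for $\de_{ij}$, we may rewrite these two formulas as
\begin{equation}
\label{eq:cech}
\begin{aligned}
d^1_\lambda(\ga_{ij})&=m_i(p_1^*g_{ijk})\,p_0^*g_{ijk}^{-1}
 =:\tilde\de^0_{m_i}(g_{ijk}),\\
d^1_\lambda(\de_{ij})&=\nu_i(p_0^*g_{ijk})\,p_0^*g_{ijk}^{-1}
 =[\nu_i,g_{ijk}].
\end{aligned}
\end{equation}

If an equivalence $u$ has two paths, write $\ell'_u=r(u)\,\ell_u$. Then
\begin{equation}
\label{eq:change}
r(uv)=r(u)\,u_*(r(v)),\qquad
|\alpha|'=r(v)\,|\alpha|\,r(u)^{-1}\quad\text{for }\alpha:u\Ra v .
\end{equation}
Drop the index $i$ again and put $c:=\ga_{ij}$, $d:=\de_{ij}$, so that
$r(\ep)=c^{-1}$ and $r(\ka)=d^{-1}$. For $\alpha=K$ we find
$B'=c_{01}^{-1}\,m_{01}(c_{12})^{-1}\,B\,\nu(c_{02})\,d$, that is,
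\begin{equation}
\label{eq:Bij}
\lambda_{ij}(B_j)=B_i+\de_{ij}+\de^1_{m_i}(-\ga_{ij}).
\end{equation}
The 2-arrow $M$ is based for both systems of paths. With
$D:=m_{01}(d_{123})$, formula \eqref{eq:change} therefore gives
\[
r(\mu_{01}(\ka_{123}))^{-1}={}^{m_{01}}\nu_{123}(c_{01})^{-1}\,D\,c_{01}
=[c,\nu]\,[c,d]^{-1}D .
\]
The second equality holds because $c_{01}$, ${}^{m_{01}}\nu_{123}(c_{01})$
and $Dc_{01}D^{-1}$ commute. Finally, for $\alpha=\Om$ we find
$\om'=d_{012}^{-1}\,d_{023}^{-1}\,\om\,d_{013}\,[c,\nu]\,[c,d]^{-1}D$,
that is,
\begin{equation}
\label{eq:omij}
\lambda_{ij}(\om_j)=\om_i+\de^2_{m_i}(\de_{ij})+[\ga_{ij},\nu_i]
-[\ga_{ij},\de_{ij}].
\end{equation}

We have now obtained every equation of \cite{dgg} theorem 6.4:

\begin{theorem}[Breen--Messing]
With the hypotheses of this section, the cocycles $(\lambda_{ij},g_{ijk})$ of
the gerbe satisfy \eqref{eq:g}. The connection $(m_i,\ga_{ij})$ and the fake
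curvature $(\nu_i,\de_{ij})$ satisfy \eqref{eq:mij} and \eqref{eq:cech}. The
curving $B_i$ and the 3-curvature $\om_i$ satisfy \eqref{eq:nu},
\eqref{eq:om}, the gluing laws \eqref{eq:Bij} and \eqref{eq:omij}, and the
higher Bianchi identity \eqref{eq:locb}.\qed
\end{theorem}

\appendix
\section{Forms with values in a group scheme}

\subsection{}
Let $J_{ab}$ be the ideal in $\oc_{\De^n}$ of the locus where the vertices $a$
and $b$ coincide. Its square is zero. We quote the following description of
scalar forms from \cite{cdf} \S 1 (see remark 1.7, proposition 1.14 and
theorem 1.16 there). The ideal of $s\De^n$ is
$\bigcap_a J_{a,a+1}=\bigcap_{a<b}J_{ab}$. It is isomorphic to $\Om^n_{X/S}$,
in such a way that the product $\alpha_{0\dots p}\,\beta_{p\dots p+q}$
corresponds to $\alpha\wedge\beta$.

Let $G$ be an $X$-group scheme with unit section $e$, and let
$m:p_1^*G\la p_0^*G$ be a connection, that is, an isomorphism above $\De^1$
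which is the identity on the diagonal. An $n$-form with values in $G$ or in
$\Aut(G)$ is a section of $p_0^*G$ or $p_0^*\Aut(G)$ above $\De^n$ which is
trivial on $s\De^n$. For a $G$-valued form it suffices to check this modulo
each $J_{a,a+1}$, as one sees by evaluating functions on $G$. Following
\cite{dgg}, we set
\begin{align*}
\de^1_m g&=g_{01}\,m_{01}(g_{12})\,g_{02}^{-1},\\
\de^2_m g&=m_{01}(g_{123})\,g_{013}\,g_{023}^{-1}\,g_{012}^{-1},\\
\de^3_m g&=m_{01}(g_{1234})\,g_{0134}\,g_{0123}\,g_{0234}^{-1}\,g_{0124}^{-1},
\end{align*}
where $m$ acts on $\Aut(G)$ by conjugation. The bracket $[g,h]$ of a $p$-form
and a $q$-form is the commutator $yzy^{-1}z^{-1}$, in $G\rtimes\Aut(G)$, of
$y=g_{0\dots p}$ and $z=m_{0p}(h_{p\dots p+q})$. If $g$ or $h$ is $G$-valued,
the bracket is $G$-valued and trivial modulo each $J_{a,a+1}$, so it is a
$(p+q)$-form.

\subsection{}
For groups defined over $S$, the next two lemmas are in \cite{cdf} \S 2, where
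the commutation rule is credited to Kock. We prove them here for group
schemes over $X$.

\begin{lemma}
\label{lem:comm}
Let $G$ be a group scheme over a scheme $T$, and let $J\subset\oc_T$ be a
quasi-coherent ideal of square zero. Let $g,h$ be sections and $u,v$
automorphisms of $G$, all trivial modulo $J$. Then $u(g)=g$, $uv=vu$ and
$gh=hg$. Moreover $f(gh)=f(g)+f(h)$ for each local function $f$ on $G$ which
vanishes along $e$.
\end{lemma}

\begin{proof}
All these maps are trivial on underlying spaces, so they may be compared on
local functions. The operators $u^*-1$ and $g^*-e^*$ are $\oc_T$-linear, with
values in $J\oc_G$ and in $J$ respectively, so both kill $J\oc_G$. Hence
$(g^*-e^*)(u^*-1)=0$, which gives $u(g)=g$ since $u(e)=e$. Likewise
$(v^*-1)(u^*-1)=0$, so $v^*u^*=u^*+v^*-1$ is symmetric in $u$ and $v$.
Finally, near the unit section of $G\times_T G$ the function
$f(yz)-f(y)-f(z)$ lies in the product of the ideals of $e\times G$ and
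$G\times e$. Its value at $(g,h)$ thus lies in $J^2=0$. This proves the last
assertion, and with it $gh=hg$.
\end{proof}

Taking $J=J_{ab}$ gives the rule used in section \ref{sec:coc}, and justifies
the additive notation for forms. It also shows that
$[\nu,g]=\nu(g_0)\,g_0^{-1}$ for an $\Aut(G)$-valued 2-form $\nu$ and a section
$g$ of $G$, since $\nu$ fixes $g_0^{-1}m_{02}(g_2)$.

\begin{lemma}
\label{lem:anti}
If $B$ is a $G$-valued 2-form and $\nu$ an $\Aut(G)$-valued 2-form, then
$[B,\nu]=-[\nu,B]$.
\end{lemma}

\begin{proof}
Let $f$ be a local function on $G$ vanishing along $e$. Since $\nu$ is a
2-form and fixes $e$, we have locally $\nu^*f=f+\sum_k\alpha^kf^k$, where the
$\alpha^k$ are scalar 2-forms and the $f^k$ are functions on $G$ vanishing
along $e$. Put $\beta^k:=f^k(B)$, $z:=m_{02}(B_{234})$ and
$N:={}^{m_{02}}\nu_{234}$. Modulo $J_{02}$ the map $m_{02}$ is the identity,
so
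\[
f^k(z)\equiv\beta^k_{234},\qquad N^*f\equiv f+\sum_k\alpha^k_{234}\,f^k .
\]
The error in the first congruence is killed by $\alpha^k_{012}\in J_{02}$. The
error in the second vanishes at $e$, hence also at $B_{012}$, which is trivial
modulo $J_{02}$. By the last assertion of lemma \ref{lem:comm},
\begin{align*}
f([\nu,B])&=f(\nu_{012}(z))-f(z)=\sum_k\alpha^k\wedge\beta^k,\\
f([B,\nu])&=f(B_{012})-f(N(B_{012}))=-\sum_k\beta^k\wedge\alpha^k .
\end{align*}
The lemma follows, since scalar 2-forms commute.
\end{proof}

\end{document}
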